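\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title[Regular rings, alterations and a Koszul complex]{A short proof of the characterization of regular rings via alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13H05, 13D05, 13D09, 14B05}
\keywords{regular rings, alterations, projective dimension, Koszul complexes}

\begin{document}

\begin{abstract}
Ma and Schwede showed that a local domain essentially of finite type over a field is regular exactly when $\bR\pi_*\cO_X$ has finite projective dimension for all of its regular alterations $\pi$. We give a short proof in which regularity is deduced, in any characteristic, from one Koszul complex on one alteration.
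\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kunz \cite{Kunz}, flatness of Frobenius detects regularity for Noetherian rings of prime characteristic. Finite flat dimension is already enough \cite{Rodicio}, and there are similar criteria using the perfection or the absolute integral closure $R^+$ \cite{AL,BIM}. Ma and Schwede \cite{MS} found the following analogue, which makes sense in characteristic zero as well.

\begin{mainthm}[Ma--Schwede]
For a local domain $(R,\m)$ essentially of finite type over a field, conditions \textup{(a)} and \textup{(b)} below are equivalent. In characteristic zero, each is equivalent to \textup{(c)}.
\begin{itemize}
\item[(a)] The ring $R$ is regular.
\item[(b)] Every regular alteration $\pi:X\to\Spec R$ satisfies $\pd_R\bR\pi_*\cO_X<\infty$.
\item[(c)] Every regular alteration $\pi:X\to\Spec R$ satisfies $\pd_R\bR\pi_*\cO_X=0$.
\end{itemize}
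\end{mainthm}

The substance of the theorem is that (b) implies (a). In characteristic $p>0$, the proof in \cite{MS} combines Bhatt's theorem on killing cohomology by finite covers \cite{Bhatt12} with the criterion using $R^+$. In characteristic zero, it first shows that $R$ has rational singularities, and then uses multiplier ideals on a cyclic cover to produce an integrally closed $\m$-primary ideal of finite projective dimension.

Bhatt \cite[Theorem 8.5.1]{Bhatt25} has since shown that a Noetherian domain is regular if $\bR\pi_*\cO_X$ is perfect for a cofinal system of alterations. This also settles the mixed characteristic question asked in \cite{MS}. We know his result only through the account of Lank \cite[\S1]{Lank}, who describes its methods as perfectoid. Lank's own theorem characterizes regularity by perfectness of $\bR\pi_*\cO_X$ for all blowups; see also \cite[Proposition A.3]{DLM}. His blowups need not be regular, so (b) does not apply to them.

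Our argument is as follows. Adjoin $n$-th roots $y_1,\dots,y_n$ of $n$ generators of $\m$, and pass to a regular alteration $X$ on which the $y_i$ generate an invertible ideal. The Koszul complex on the $y_i$ is built from copies of $\cO_X$, so its derived pushforward has finite projective dimension. It is also quasi-isomorphic to a complex killed by $\m$. Hence $R/\m$ has finite projective dimension. The only substantial results used for this implication are the existence of regular alterations and the Auslander--Buchsbaum--Serre theorem. There is no division by characteristic, no vanishing theorem and no limit over alterations.

The ingredients have precedents. Avramov, Iyengar and Miller \cite{AIM} divide a Koszul complex by an acyclic subcomplex to obtain a complex of vector spaces, in their study of local homomorphisms such as Frobenius. The acyclic subcomplex we use comes from the proof of the Brian\c{c}on--Skoda theorem by Lipman and Teissier \cite{LT}. It is a version of the Skoda complex of \cite[\S9.6]{Laz}, and it was recently applied to $\bR\pi_*\cO_X$ in \cite{MMRS}. Roots of generators of $\m$ are used to reach the residue field in \cite{AH,BIM}. Our contribution is to combine these ideas on a single alteration. The remaining implications are proved essentially as in \cite{MS}.

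\section{Preliminaries}

Let $(R,\m,k)$ be a Noetherian local ring and let $C$ be a bounded cochain complex of $R$-modules with finitely generated cohomology. We write $\pd_RC$ for the infimum of the integers $m$ such that $C$ is quasi-isomorphic to a bounded above complex of projective modules vanishing in degrees below $-m$. A minimal free resolution shows that $\pd_RC<\infty$ if and only if $\Tor^R_i(C,k)=0$ for $i\gg0$. Thus finiteness of projective dimension passes to shifts, cones and direct summands.

\begin{theorem}[{Auslander--Buchsbaum--Serre, \cite[\S19]{Mat}}]\label{thm.ABS}
If $\pd_Rk<\infty$, then $R$ is regular. If $R$ is regular, then every $C$ as above has finite projective dimension.
\end{theorem}

An \emph{alteration} is a proper, surjective, generically finite morphism of integral Noetherian schemes. It is \emph{regular} if its source is regular. For $\pi:X\to\Spec R$, we identify $\bR\pi_*$ with $\bR\Gamma(X,-)$.

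\begin{theorem}[{de Jong, \cite[Theorems 4.1 and 8.2]{dJ}}]\label{thm.deJong}
An integral separated scheme of finite type over a field, or over $\mathbb{Z}$, has a regular alteration.
\end{theorem}

The next result is needed only for (c). It is Grauert--Riemenschneider vanishing \cite{GR}. For this form, see \cite[Theorem A(i)]{Mur} with $\Delta=M=0$.

\begin{theorem}\label{thm.GR}
Let $R$ be a local domain essentially of finite type over a field of characteristic zero, and let $X\to\Spec R$ be a regular alteration. Then $H^i(X,\omega_X)=0$ for $i>0$.
\end{theorem}

\section{The main result}

We first dispose of the implications that start from (a).

\begin{theorem}\label{thm.Easy}
Let $R$ be a regular local ring essentially of finite type over a field, and let $\pi:X\to\Spec R$ be a regular alteration. Then $\pd_R\bR\pi_*\cO_X$ is finite, and it is zero if the field has characteristic zero.
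\end{theorem}

\begin{proof}
Since $\pi$ is proper, $\bR\pi_*\cO_X$ is bounded with finitely generated cohomology. Finiteness follows from Theorem~\ref{thm.ABS}.

Assume the characteristic is zero. As $R$ and $X$ are regular and $\pi$ is generically finite, $\pi^!R$ is the line bundle $\omega_X$ placed in degree $0$. By Theorem~\ref{thm.GR}, $\bR\pi_*\omega_X$ is a finitely generated module $M$, and Grothendieck duality gives
\[
\bR\pi_*\cO_X\cong\bR\pi_*\bR\mathcal{H}om_X(\omega_X,\pi^!R)\cong\bR\Hom_R(M,R).
\]
Dualizing a finite free resolution of $M$, we represent this object by a bounded complex of free modules in degrees $\geq0$. So its projective dimension is at most $0$. It is not negative, because $H^0(X,\cO_X)\neq0$.
\end{proof}

The converse rests on the following elementary fact.

\begin{lemma}\label{lem.Koszul}
Let $X$ be an integral Noetherian scheme, and let $y_1,\dots,y_n\in\Gamma(X,\cO_X)$ generate an invertible ideal sheaf $J$. Then the Koszul complex $K=K(y_1,\dots,y_n;\cO_X)$ is quasi-isomorphic to a bounded complex of coherent sheaves killed by $J^n$.
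\end{lemma}

\begin{proof}
Write $K_i=\bigwedge^i\cO_X^{\oplus n}$, with $\partial e_j=y_j$ on the standard basis. Since $\partial K_i\subseteq JK_{i-1}$, the subsheaves $L_i=J^{n-i}K_i$ form a subcomplex
\[
L:\qquad 0\to K_n\to JK_{n-1}\to\cdots\to J^{n-1}K_1\to J^nK_0\to0 .
\]
Every term of $K/L$ is killed by $J^n$, so it suffices to show that $L$ is exact. We check this on stalks. There $J$ is generated by a single $y_j\neq0$, by Nakayama's lemma. Hence
\[
h(v)=y_j^{-1}\,e_j\wedge v
\]
maps $L_i$ into $L_{i+1}$ for $i<n$, and is zero on $L_n$. The identity $\partial(e_j\wedge v)+e_j\wedge\partial v=y_jv$ says that $\partial h+h\partial$ is the identity of $L$.
\end{proof}

We can now test regularity on one alteration, whose source need not be regular.

\begin{theorem}\label{thm.Test}
Let $(R,\m,k)$ be a Noetherian local domain and $\pi:X\to\Spec R$ an alteration. Suppose that $y_1,\dots,y_n\in\Gamma(X,\cO_X)$ generate an invertible ideal sheaf $J\neq\cO_X$ with $\m\cO_X\subseteq J^n$. If $\pd_R\bR\pi_*\cO_X<\infty$, then $R$ is regular.
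\end{theorem}

\begin{proof}
Let $K=K(y_1,\dots,y_n;\cO_X)$ and $C=\bR\pi_*K$. Since $K$ is a bounded complex of finite direct sums of copies of $\cO_X$, the complex $C$ is obtained from $\bR\pi_*\cO_X$ by finitely many shifts and cones. Thus $\pd_RC<\infty$.

By Lemma~\ref{lem.Koszul}, $K$ is quasi-isomorphic to a bounded complex of coherent sheaves killed by $\m$. The total \v{C}ech complex of the latter, for a finite affine open cover of $X$, represents $C$ and is a complex of $k$-vector spaces. Such a complex splits, so $C\cong\bigoplus_iH^i(C)[-i]$ in the derived category of $R$, and each $H^i(C)$ is a $k$-vector space.

Finally, there are maps of complexes $\cO_X\to K\to\cO_X/J$ whose composite is the quotient map. The induced composite
\[
H^0(X,\cO_X)\to H^0(C)\to H^0(X,\cO_X/J)
\]
sends $1$ to $1$, which is nonzero because $J\neq\cO_X$. Hence $H^0(C)\neq0$, and $k$ is a direct summand of $C$. Therefore $\pd_Rk<\infty$, and $R$ is regular by Theorem~\ref{thm.ABS}.
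\end{proof}

\subsection{Proof of the Main Theorem}

Theorem~\ref{thm.Easy} shows that (a) implies (b), and that (a) implies (c) in characteristic zero. Clearly (c) implies (b).

Assume (b). We may suppose that $R$ is not a field. Write $R=A_\p$, where $A$ is a domain of finite type over the ground field and $\p=(x_1,\dots,x_n)\neq0$. In an algebraic closure of the fraction field of $A$, choose $y_1,\dots,y_n$ with $y_i^n=x_i$. By Theorem~\ref{thm.deJong}, the blowup of $\Spec A[y_1,\dots,y_n]$ along $(y_1,\dots,y_n)$ has a regular alteration $X'$. Then $X'\to\Spec A$ is a regular alteration, and so is its localization
\[
\pi:X=X'\times_{\Spec A}\Spec R\longrightarrow\Spec R .
\]
The ideal sheaf $J=(y_1,\dots,y_n)\cO_X$ is invertible, because $X$ dominates the blowup. It is not $\cO_X$, because the $y_i$ vanish at every point of the nonempty fiber $\pi^{-1}(\m)$. Moreover
\[
\m\cO_X=(y_1^n,\dots,y_n^n)\cO_X\subseteq J^n .
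\]
By (b) and Theorem~\ref{thm.Test}, $R$ is regular. \qed

\begin{remark}
The proof that (b) implies (a) applies word for word when $A$ is of finite type over $\mathbb{Z}$. This gives another proof of Bhatt's affirmative answer to the question in \cite{MS}. More generally, let $R$ be any Noetherian local domain that is not a field, and let $y_1,\dots,y_n$ be $n$-th roots of $n$ generators of $\m$. Theorem~\ref{thm.Test} applies to every alteration dominating the blowup of $\Spec R[y_1,\dots,y_n]$ along $(y_1,\dots,y_n)$. So for local domains, one sufficiently large member of the cofinal system in Bhatt's criterion already forces regularity.
\end{remark}

\begin{thebibliography}{MMRS25}

\bibitem[AH97]{AH}
I.~M. Aberbach and M.~Hochster, \emph{Finite Tor dimension and failure of coherence in absolute integral closures}, J. Pure Appl. Algebra \textbf{122} (1997), 171--184.

\bibitem[AL08]{AL}
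I.~M. Aberbach and J.~Li, \emph{Asymptotic vanishing conditions which force regularity in local rings of prime characteristic}, Math. Res. Lett. \textbf{15} (2008), 815--820.

\bibitem[AIM06]{AIM}
L.~L. Avramov, S.~Iyengar and C.~Miller, \emph{Homology over local homomorphisms}, Amer. J. Math. \textbf{128} (2006), 23--90.

\bibitem[Bha12]{Bhatt12}
B.~Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. \textbf{148} (2012), 1757--1786.

\bibitem[Bha25]{Bhatt25}
B.~Bhatt, work of 2025, Theorem 8.5.1, as cited in \cite[\S1]{Lank}.

\bibitem[BIM19]{BIM}
B.~Bhatt, S.~B. Iyengar and L.~Ma, \emph{Regular rings and perfect(oid) algebras}, Comm. Algebra \textbf{47} (2019), 2367--2383.

\bibitem[DLM25]{DLM}
T.~De Deyn, P.~Lank and K.~Manali Rahul, \emph{A note on quasi-perfect morphisms}, arXiv:2508.10845.

\bibitem[dJ96]{dJ}
A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{83} (1996), 51--93.

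\bibitem[GR70]{GR}
H.~Grauert and O.~Riemenschneider, \emph{Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. \textbf{11} (1970), 263--292.

\bibitem[Kun69]{Kunz}
E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Lan26]{Lank}
P.~Lank, \emph{A blowup criterion for regularity}, arXiv:2609.15691.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LT81]{LT}
J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem[MMRS25]{MMRS}
L.~Ma, P.~M. McDonald, R.~R.G. and K.~Schwede, \emph{The Brian\c{c}on--Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}, preprint, 2025.

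\bibitem[MS20]{MS}
L.~Ma and K.~Schwede, \emph{A Kunz-type characterization of regular rings via alterations}, J. Pure Appl. Algebra \textbf{224} (2020), 1124--1131; arXiv:1810.08172.

\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mur25]{Mur}
T.~Murayama, \emph{Relative vanishing theorems for $\mathbf{Q}$-schemes}, Algebr. Geom. \textbf{12} (2025); arXiv:2101.10397.

\bibitem[Rod88]{Rodicio}
A.~G. Rodicio, \emph{On a result of Avramov}, Manuscripta Math. \textbf{62} (1988), 181--185.

\end{thebibliography}

\end{document}
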